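# A short proof of the Fulman–Guralnick theorem on derangements in subspace actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Guralnick proved that, when a finite simple classical group acts on an orbit of nondegenerate or totally singular $k$-spaces, the proportion of regular semisimple derangements is bounded away from zero, and the proportion of derangements tends to $1$ as $k\to\infty$. We give a short proof of both statements that treats all types and all fields together. It yields an explicit constant valid for every group, and the optimal exponent in the rate of convergence.

## 1. Introduction

Let $G$ be one of the groups
$$SL_n(q)\ (n\ge2),\quad SU_n(q)\ (n\ge3),\quad Sp_{2n}(q)\ (n\ge2),\quad \Omega_{2n+1}(q)\ (n\ge3,\ q\text{ odd}),\quad \Omega^\pm_{2n}(q)\ (n\ge4),$$
with $G/Z(G)$ simple. This is the usual list of the finite simple classical groups. Let $V$ be the natural module, and let $U$ be a nondegenerate or totally singular subspace of dimension $k$, where $1\le k\le\frac12\dim V$.

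In the linear case we count every subspace as nondegenerate. In the orthogonal case, nondegenerate means that $U\cap U^\perp$ contains no nonzero singular vector, so nonsingular lines in characteristic $2$ are included. A *derangement* is an element that fixes no member of the $G$-orbit of $U$. All implied constants are absolute.

**Theorem.** *Let $\eta=1-\frac{1+\log\log2}{\log2}=0.086\ldots$*

1. *The proportion of elements of $G$ that are regular semisimple derangements is greater than $1/2000$.*
2. *For $k\ge2$, the proportion of derangements in $G$ is $1-O(k^{-\eta}\log^2k)$. If $U$ is totally singular, it is $1-O(k^{-1/2}\log^2k)$.*

These proportions are the same in $G$ and in $G/Z(G)$, so the Theorem contains the main theorem of Fulman and Guralnick [FG1, Theorem 1.1].

### Previous work

The proof in [FG1] takes about fifty pages. It uses maximal tori to bound from above the proportion of regular semisimple elements that fix a subspace. It then subtracts this from the proportion of all regular semisimple elements, which is found by generating functions, building on [FNP]. Large fields, several small fields, determinants and spinor norms each need separate arguments. Part 2 also needs moment computations with the cycle indices of the classical groups, and a theorem of Łuczak and Pyber [LP] on permutations.

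That proof gives the constant $0.016$ in part 1, outside an unspecified finite set of groups (see also the survey [H]). The error terms it gives in part 2 are $O(k^{-0.005})$ and $O(k^{-1/4})$.

Eberhard and Garzoni [EG] found a second route to a positive proportion of derangements, uniform in $q$. They count conjugacy classes by developing the anatomy of palindromic polynomials. Their analogue of part 2 concerns semisimple classes rather than elements. In [FG2], Fulman and Guralnick treat related problems by counting elements with a given semisimple part. Their bounds for a given characteristic polynomial carry powers of $\log n$, so they do not directly give an estimate in terms of $k$ alone.

### What is new

The main contribution is the proof. We replace the torus inequality of [FG1] by a known identity: up to conjugacy, the semisimple part of a random element is a random element of the torus attached to a random signed permutation $w$. A single union bound shows that long cycles of $w$ give simple eigenvalues, with exponentially small error. For part 2 we ignore the short cycles of $w$, and for part 1 we forbid them.

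The proof needs no cycle indices of classical groups, no enumeration of polynomials and no earlier estimate for regular semisimple elements. We quote only textbook facts about centralizers and maximal tori. All estimates for permutations, including the one of Łuczak–Pyber type, are proved here. The constant valid for every group and the rates in part 2 also appear to be new.

The proof occupies Sections 2–5. Section 6, which is not needed for the Theorem, recovers the constant $0.016$ and shows that $\eta$ is optimal.

## 2. A random element of a random torus

Let $\mathbf H$ be a connected reductive group with Frobenius map $F$ and Weyl group $W$, and let $H=\mathbf H^F$. We use three standard facts.

* **(S1)** For semisimple $s$, the group $C_{\mathbf H}(s)^\circ$ is reductive and contains every unipotent element commuting with $s$. Its maximal tori are the maximal tori of $\mathbf H$ that contain $s$ [C, §3.5], [MT, Chapter 14]. The element $s$ is *regular* if this group is a torus, that is, if no root takes the value $1$ at $s$.
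* **(S2)** (Steinberg) A connected reductive group has as many $F$-fixed unipotent elements as $F$-stable maximal tori [C, Theorems 3.4.1 and 6.6.1].
* **(S3)** The $H$-classes of $F$-stable maximal tori correspond to the $F$-conjugacy classes $[w]$ of $W$. If $T_w$ is the group of $F$-fixed points of a torus of type $w$, then there are $|H|\,|[w]|/(|W|\,|T_w|)$ tori of that type [C, §3.3].

Write $g_s$ for the semisimple part of $g$. It is a power of $g$. The following finite form of Weyl's integration formula goes back to Lehrer [L] and Isaacs–Kantor–Spaltenstein [IKS], and was made into a general method by Niemeyer and Praeger [NP].

**Lemma 1.** *For every class function $f$ on $H$,*
$$\frac1{|H|}\sum_{g\in H}f(g_s)=\frac1{|W|}\sum_{w\in W}\frac1{|T_w|}\sum_{t\in T_w}f(t).$$

*Proof.* Let $s\in H$ be semisimple. By (S1), and (S2) applied to $C_{\mathbf H}(s)^\circ$, the number of $g\in H$ with $g_s=s$ equals the number of $F$-stable maximal tori $\mathbf T$ containing $s$. Hence $\sum_g f(g_s)=\sum_{\mathbf T}\sum_{t\in\mathbf T^F}f(t)$. Now apply (S3). ∎

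We take $H$ to be $GL_n(q)$, $GU_n(q)$, $Sp_{2n}(q)$, $SO_{2n+1}(q)$ or $SO^\pm_{2n}(q)$. Here $SO$ refers to the connected group, so it means $\Omega$ when $q$ is even. Then $G$ is the kernel of a surjection $\nu:H\to A$, which is the determinant, the spinor norm or trivial. The group $A$ has order $q-1$, $q+1$, $1$, $2$ or $\gcd(2,q-1)$ respectively. This order is prime to $q$, so $\nu(g_s)=\nu(g)$.

### The tori

We recall the standard description of $T_w$; see [BG] or [NPP, §2.2]. Put $e=1$ in the linear and unitary cases, and $e=2$ otherwise.

We regard a uniform $w\in W$ as a uniform permutation in $S_n$ whose cycles $c$ carry signs $\epsilon_c=\pm1$. In the linear case $\epsilon_c=1$, and in the unitary case $\epsilon_c=(-1)^{|c|}$. In the other cases the signs are independent and fair, except that for $SO_{2n}^\pm$ they are conditioned to have product $\pm1$ respectively. There are decompositions
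$$V=V_0\oplus\bigoplus_cV_c,\qquad T_w=\prod_cT_c,\qquad \dim V_c=e|c|,$$
the first of which is orthogonal if $V$ carries a form. The space $V_0$ is a line for $SO_{2n+1}$ and is zero otherwise. In the orthogonal case $V_c$ has type $\epsilon_c$. The factor $T_c$ acts trivially on all summands other than $V_c$.

If $|c|=d$, then $T_c$ is identified with the cyclic subgroup of order $q^d-\epsilon_c$ in $\overline{\mathbb F}_q^{\,\times}$. The eigenvalues of $x\in T_c$ on $V_c$ are
$$x^{q^i}\ \text{(linear)},\qquad x^{(-q)^i}\ \text{(unitary)},\qquad x^{\pm q^i}\ \text{(otherwise)},\qquad 0\le i<d. \tag{1}$$
As a set, they form the orbit of $x$ under $y\mapsto y^q$, under $y\mapsto y^{-q}$, or under both maps, respectively. So the eigenvalue sets of an element of $T_w$ on two summands $V_c,V_{c'}$ are equal or disjoint.

Call $x\in T_c$ *generic* if the $ed$ eigenvalues (1) are distinct. A generic $x$ is irreducible on $V_c$, unless $V$ carries a form and $c$ is positive. In that case it has exactly two proper nonzero invariant subspaces in $V_c$. These are totally singular of dimension $ed/2$, and we call them the *halves* of $V_c$.

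For $d\ge2$, the element $x$ is nongeneric exactly when, for some prime $\ell\mid d$,
$$x^{q^{d/\ell}}=x\ \text{(linear)},\qquad x^{(-q)^{d/\ell}}=x\ \text{(unitary)},\qquad x^{q^{d/\ell}}=x^{\pm1}\ \text{(otherwise)}. \tag{2}$$
So $T_c$ has at most $z_d:=2\sum_{\ell\mid d}q^{d/\ell}$ nongeneric elements, where the sum is over primes.

Finally, $\nu(T_c)=A$. To see this, apply Lemma 1 to $f=\chi\circ\nu$, where $\chi$ is a nontrivial character of $A$. The left side is $0$, and each torus average is $0$ or $1$, so each is $0$. Thus $\nu$ maps every maximal torus onto $A$. The same argument applies to the corresponding classical group on $V_c$, on which $\nu$ is still surjective and in which $T_c$ is a maximal torus.

### The model

From now on, **$w$ is uniform in $W$, and $t=(x_c)_c$ is uniform in $T_w\cap G$.** Every $T_w\cap G$ has index $|A|$ in $T_w$. So Lemma 1 gives, for uniform $g\in G$ and any set $Q\subseteq G$ invariant under $H$-conjugation,
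$$\mathbb P(g_s\in Q)=\mathbb P(t\in Q). \tag{3}$$

Let $\Gamma$ be the $H$-orbit of $U$. If $g$ fixes a subspace, then so does $g_s$. If $g_s$ is regular, then $g=g_s$ by (S1). By (3), it therefore suffices to prove both parts of the Theorem for $t$ acting on $\Gamma$.

## 3. Good cycles

Call a cycle $c$ *good* if every eigenvalue of $t$ on $V_c$ has multiplicity one on $V$, and *bad* otherwise.

**Lemma 2.** *For $m\ge13$, the probability that there is a bad cycle of length at least $m$ is less than $2^{2-m/2}$.*

*Proof.* Let $c$ be a longest bad cycle, and suppose that it has length $d\ge m$. If $x_c$ is generic, then $V_c$ shares an eigenvalue with some other $V_{c'}$. In that case $c'$ is bad and has the same $ed$ distinct eigenvalues, so $|c'|=d$. Hence one of the following holds:

* (i) $x_c$ is nongeneric;
* (ii) $x_c$ is one of the at most $2d$ eigenvalues on $V_{c'}$, for another $d$-cycle $c'$.

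Given $w$ and the other coordinates of $t$, any one coordinate $x_c$ is uniform on a coset of $T_c\cap G$. For a $d$-cycle this coset has at least $(q^d-1)/(q+1)$ elements. The expected number of $d$-cycles is at most $1/d$, and the expected number of ordered pairs of distinct $d$-cycles is at most $1/d^2$. So the probability that some $d$-cycle satisfies (i) or (ii) is at most $(q+1)\beta_d$, where
$$\beta_d=\frac{z_d+2}{d(q^d-1)}.$$
We have $z_d+2\le2\sum_{0\le i\le d/2}q^i<4q^{d/2}$ and $q+1\le\frac32q$. Therefore
$$(q+1)\beta_d\le\frac{6q^{1-d/2}}{d(1-q^{-d})}\le 2^{-d/2}\qquad(d\ge13). \tag{4}$$
Summing over $d\ge m$ proves the lemma. ∎

Define
$$j=\begin{cases}\lfloor k/e\rfloor&\text{if $U$ is nondegenerate},\\ 2k/e&\text{if $U$ is totally singular}.\end{cases}$$
Then $j\le n/2$ in the first case and $j\le n$ in the second.

**Lemma 3.** *Let $b$ be the total length of the bad cycles. If $t$ fixes a member of $\Gamma$, then some set of cycles of $w$ has total length in $[j-b,j]$. If $U$ is totally singular, these cycles can be taken to be positive.*

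*Proof.* We may suppose that $t$ fixes $U$. Let $V'$ be the sum of $V_0$ and the $V_c$ with $c$ bad, so that $\dim V'\le eb+e-1$. The characteristic polynomials of $t$ on $V'$ and on the good summands are pairwise coprime. Hence
$$U=(U\cap V')\oplus\bigoplus_{c\text{ good}}(U\cap V_c). \tag{5}$$
Take the good cycles with $U\cap V_c\ne0$, and let $i$ be their total length.

If $U$ is nondegenerate, no $U\cap V_c$ is a half, since it would lie in $U\cap U^\perp$. Thus $k=ei+\dim(U\cap V')$, which gives $i\le j\le i+b$.

If $U$ is totally singular, each nonzero $U\cap V_c$ is a half, so $c$ is positive. Also $\dim(U\cap V')\le\lfloor\frac12\dim V'\rfloor\le eb/2$. Thus $ei/2\le k\le e(i+b)/2$, and again $i\le j\le i+b$. ∎

## 4. Proof of part 2

Let $C_m$ be the number of cycles of length at most $m$. The next lemma is standard. Part (b) is the permutation form of Erdős's multiplication-table argument; compare [LP] and [EFG].

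**Lemma 4.**

* *(a) If $1\le m\le n$ and $0<\theta\le2$, the mean of $\theta^{C_m}$ over $S_n$ is $O(m^{\theta-1})$.*
* *(b) If $1\le i\le n/2$, then $w$ has an invariant $i$-set with probability $O(i^{-\eta})$.*
* *(c) If $V$ carries a form and $1\le i\le n$, then $w$ has an invariant $i$-set made of positive cycles with probability $O(i^{-1/2})$.*

*Proof.* (a) Put $\theta_d=\theta$ for $d\le m$ and $\theta_d=1$ for $d>m$. By Cauchy's formula for class sizes, the mean of $\theta^{C_m}$ over $S_h$ is
$$a_h=\sum_{\mu_1+2\mu_2+\dots=h}\ \prod_d\frac{(\theta_d/d)^{\mu_d}}{\mu_d!}.$$
The cycle through the point $1$ has uniformly distributed length, and the permutation of the remaining points is uniform. Hence
$$na_n=\sum_{d=1}^n\theta_da_{n-d}\le2\sum_{h<n}a_h\le2\exp\Big(\sum_{d\le n}\frac{\theta_d}d\Big)=O(nm^{\theta-1}).$$

(b) Let $X$ be the number of invariant $i$-sets. Put $\lambda=1/\log2$, which lies in $(1,2)$, and $u=\log_2i$. Considering the cases $C_i\ge u$ and $C_i<u$, we see that
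$$\mathbf 1_{X\ge1}\le\lambda^{C_i-u}+X(\lambda/2)^{C_i-u}.$$
A given $i$-set is invariant with probability $1/\binom ni$, and $w$ then acts uniformly and independently on it and on its complement. So $\mathbb E[X(\lambda/2)^{C_i}]$ is the product of the means of $(\lambda/2)^{C_i}$ over $S_i$ and $S_{n-i}$. By (a), this is $O(i^{\lambda-2})$. Both terms on the right therefore have mean $O(i^{\lambda-1-\log_2\lambda})=O(i^{-\eta})$.

(c) In the symplectic and orthogonal cases, the expected number of such sets is at most twice the mean of $2^{-C_i}$ over $S_i$. The factor two allows for conditioning on the product of the signs. In the unitary case, the expected number is the proportion of $S_i$ with all cycles of even length. This is $0$ for odd $i$. For even $i$, Cauchy's formula shows that it is the mean of $2^{-C_{i/2}}$ over $S_{i/2}$. Now apply (a). ∎

To prove part 2 we may assume that $k$ is large. Take $m=\lceil2\log_2k\rceil$, so that $13\le m\le n$. By Lemma 2, all bad cycles are shorter than $m$ with probability $1-O(1/k)$. By Lemma 4(a),
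$$\mathbb P(C_m\ge m)\le2^{-m}\,\mathbb E[2^{C_m}]=O(1/k).$$
So $b\le m^2$ with probability $1-O(1/k)$.

If $b\le m^2$ and $t$ fixes a member of $\Gamma$, Lemma 3 gives an invariant $i$-set of $w$ with $j-m^2\le i\le j$. It consists of positive cycles if $U$ is totally singular. There are $m^2+1$ possible values of $i$, each at least $k/3$. Summing Lemma 4(b) or 4(c) over these values proves part 2. ∎

## 5. Proof of part 1

Call $w$ *suitable* if it meets the relevant condition below.

* If $0<j<n$, we require that $w$ has no invariant $j$-set.
* If $j=n$, so that $U$ is totally singular, we require that $w$ has a negative cycle.
* If $j=0$, then $U$ is a nondegenerate line in an orthogonal space. If $\dim V$ is odd, we require that $\prod_c\epsilon_c$ differs from the type of $U^\perp$. If $\dim V$ is even, there is no condition.

**If $w$ is suitable and all cycles are good, then $t$ is regular and fixes no member of $\Gamma$.** Indeed, $t$ has distinct eigenvalues, so it is regular. For $j>0$, apply Lemma 3 with $b=0$. For $j=0$, equation (5) shows that an invariant nondegenerate line must be $V_0$, and $V_0^\perp$ has type $\prod_c\epsilon_c$.

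Call a permutation *$m$-rough* if it has no cycle shorter than $m$. The next lemma adapts an induction of Dixon [D].

**Lemma 5.** *If $n\ge6m$, then $w$ is suitable and $m$-rough with probability at least $1/(6m)$.*

*Proof.* Let $r_h$ be the proportion of $m$-rough permutations in $S_h$, with $r_0=1$. We claim that $r_h\ge1/(2m)$ for $h\ge m$. This follows by conditioning on the cycle through $1$ and using induction:
$$hr_h=\sum_{i\le h-m}r_i\ge1+\frac{\max(0,h-2m+1)}{2m}\ge\frac h{2m}. \tag{6}$$

If $j=0$, the sign condition costs at most a factor $2$, so the probability is at least $1/(4m)$.

If $j=n$, the cycle through $1$ is negative and has length in $[m,n-m]$ with probability at least $(n-2m)/(2n)\ge1/3$. The rest of $w$ is then $m$-rough with probability at least $1/(2m)$.

If $0<j<n$, we may assume that $j\le n/2$, by taking complements. We may also assume that $j\ge m$, since otherwise every $m$-rough $w$ is suitable. Let $s_h$ be the proportion of permutations in $S_h$ that are $m$-rough and have no invariant $j$-set. Then
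$$\sum_{i<j}s_i=\sum_{i<j}r_i\ge1+\frac{j-m}{2m}\ge\frac j{2m}.$$
Adding a cycle longer than $j$ preserves both properties. So we obtain $s_h\ge1/(6m)$ for all $h\ge2j$, again by induction:
$$hs_h\ge\sum_{i<h-j}s_i\ge\frac j{2m}+\frac{\max(0,h-3j)}{6m}\ge\frac h{6m}.$$
Taking $h=n$ finishes the proof. ∎

### The case $n\ge120$

Apply Lemmas 2 and 5 with $m=20$. The probability that $w$ is suitable and all cycles are good is at least
$$\frac1{120}-\frac1{256}>\frac1{250}.$$

### The case $n<120$

Here a single cycle type is enough.

* **(A)** If $j=n$ and $G$ is $SU_n(q)$ or $\Omega^+_{2n}(q)$, we ask that $w$ has two negative cycles, of lengths $n-1$ and $1$. (In the unitary case $n=2k$, so both lengths are odd.)
* **(B)** Otherwise, we ask that $w$ is a suitable $n$-cycle.

In (B) a sign condition arises only for $Sp_{2n}$ and $\Omega_{2n+1}$, where the sign is fair. So in either case $w$ is as required with probability at least $1/(2n)$. Fix such a $w$, and let $c$ be its long cycle, of length $d\ge2$.

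It suffices that $x_c$ is generic, for then $c$ is good. In (B) this means that all cycles are good. In (A) we have $b\le1$ and there are no positive cycles, so $t$ fixes no member of $\Gamma$ by Lemma 3. The only possible repeated eigenvalue in (A) is $\pm1$, on the plane belonging to the $1$-cycle in the orthogonal case. Even then $t$ is regular, because the roots of $D_n$ only compare eigenvalues from different inverse pairs.

The element $x_c$ is uniform in a cyclic group $K$, namely $T_c$ in (A) and $T_c\cap G$ in (B). We claim that a generator of $K$ is generic. By (2), this holds whenever $|K|>q^{d/2}+1$.

In (A) we have $|K|=q^d+1$, which is enough. In (B) we have $|K|\ge(q^n-1)/|A|$, which is enough when $|A|<q^{n/2}-1$. On our list, this inequality fails only for $SL_2(q)$ and $SU_4(2)$. For these groups $|K|$ is $q+1$ and $5$ respectively, while (2) reads $x^{q-1}=1$ and $x^3=1$. This proves the claim.

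Since $d<210$, it has at most three prime divisors. By (2) and the claim, the nongeneric elements of $K$ lie in at most six proper subgroups, which we may enlarge to have prime index. Distinct subgroups of a cyclic group have distinct indices. By the Chinese remainder theorem, the generic elements therefore have density at least
$$\frac12\cdot\frac23\cdots\frac67=\frac17.$$
The total probability is at least $1/(14n)>1/2000$. This completes the proof of the Theorem. ∎

## 6. Complements

### The constant 0.016

*For all but finitely many $G$, the proportion in part 1 exceeds $0.016$ for every $U$.*

*Proof.* If $n\le5$, then $d$ has only one prime divisor in the last argument, which gives a proportion of at least $\frac1{2n}\cdot\frac13\ge\frac1{30}$.

Now let $n\ge6m$. Repeat the union bound of Lemma 2, counting only $m$-rough $w$ and putting $z_1=2$. When $d<n/2$, there is a cycle besides those involved in (i) or (ii). The coordinates involved are then independent and uniform on their full factors $T_c$, so the factor $q+1$ disappears. The rest of $w$ must also be $m$-rough, and the recursion in (6) gives $r_h\le1/m$ for all $h\ge1$. So the proportion in part 1 is at least
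$$\frac1m\Big(\frac16-\sum_{m\le d<n/2}\beta_d\Big)-\sum_{n/2\le d\le n}(q+1)\beta_d. \tag{7}$$

Take $m=7$. Each $\beta_d$ is largest when $q=2$, and then
$$\beta_7+\dots+\beta_{12}=\tfrac6{889}+\tfrac{34}{2040}+\tfrac{18}{4599}+\tfrac{74}{10230}+\tfrac6{22517}+\tfrac{162}{49140}<0.039.$$
By (4), we have $\sum_{d\ge13}\beta_d<0.013$, and the last sum in (7) tends to $0$ as $n\to\infty$, uniformly in $q$. Since $(\frac16-0.052)/7>0.0163$, this settles all large $n$.

For each remaining $n\ge6$, take $m=1$. Then (7) tends to $1/6$ as $q\to\infty$. ∎

We have not tried to match the larger constants that [FG1] obtains for particular families.

### Cosets

Formula (3) and Lemmas 2–5 hold unchanged with any coset of $G$ in $H$ in place of $G$. So part 2 holds in every coset, and so does part 1 when $n\ge120$. The bound $0.016$ holds in every coset when $n\ge6$ and $|G|$ is large.

### The exponent $\eta$ is optimal

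Let $G=SL_n(q)$. A matrix fixes a $k$-space exactly when its characteristic polynomial has a divisor of degree $k$. This holds for $t$ whenever $w$ has an invariant $k$-set. By [EFG], the latter event has probability of order $k^{-\eta}(1+\log k)^{-3/2}$, uniformly for $1\le k\le n/2$. By (3), the exponent $\eta$ in part 2 cannot be increased.

### Small dimensions

The usual restrictions on $n$, which determine what the natural module is, cannot simply be dropped from part 1. For example, $\Omega_3(5)\cong A_5$ has an orbit of ten nondegenerate lines with stabilizer $S_3$. All its derangements have order $5$ and so are unipotent.

## References

[BG] A. A. Buturlakin and M. A. Grechkoseeva, The cyclic structure of maximal tori of the finite classical groups, *Algebra and Logic* 46 (2007), 73–89.

[C] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

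[D] J. D. Dixon, Random sets which invariably generate the symmetric group, *Discrete Math.* 105 (1992), 25–39.

[EFG] S. Eberhard, K. Ford and B. Green, Permutations fixing a $k$-set, *Int. Math. Res. Not.* 2016, 6713–6731.

[EG] S. Eberhard and D. Garzoni, Conjugacy classes of derangements in finite groups of Lie type, arXiv:2302.01655.

[FG1] J. Fulman and R. Guralnick, Derangements in subspace actions of finite classical groups, *Trans. Amer. Math. Soc.* 369 (2017), 2521–2572; arXiv:1303.5480.

[FG2] J. Fulman and R. Guralnick, Derangements in finite classical groups and characteristic polynomials of random matrices, arXiv:2507.21025.

[FNP] J. Fulman, P. M. Neumann and C. E. Praeger, A generating function approach to the enumeration of matrices in classical groups over finite fields, *Mem. Amer. Math. Soc.* 176 (2005), no. 830.

[H] S. Harper, Permutation groups, derangements and connections, arXiv:2611.21894.

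[IKS] I. M. Isaacs, W. M. Kantor and N. Spaltenstein, On the probability that a group element is $p$-singular, *J. Algebra* 176 (1995), 139–181.

[L] G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, *Comment. Math. Helv.* 67 (1992), 226–251.

[LP] T. Łuczak and L. Pyber, On random generation of the symmetric group, *Combin. Probab. Comput.* 2 (1993), 505–512.

[MT] G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.

[NP] A. C. Niemeyer and C. E. Praeger, Estimating proportions of elements in finite groups of Lie type, *J. Algebra* 324 (2010), 122–145.

[NPP] A. C. Niemeyer, T. Popiel and C. E. Praeger, Abundant $p$-singular elements in finite classical groups, arXiv:1205.1454.
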